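\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\numberwithin{equation}{section}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\cC}{\mathcal C}
\newcommand{\cN}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\newcommand{\saw}{\varsigma}
\begin{document}

\begin{center}
{\LARGE\bf On conjugations of circle homeomorphisms\\[2mm] with equal products of jump ratios}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $f_1,f_2$ be circle homeomorphisms of class $C^{2+\alpha}$ outside two break points $a_i,b_i$ on different orbits. Suppose they have the same irrational rotation number $\rho$, and that their invariant measures give the arcs $[a_i,b_i]$ the same mass $\beta$. The conjugacy sending $a_1$ to $a_2$ is known to be singular if the products of the jump ratios differ. We prove that it is singular as soon as the individual jump ratios differ, for almost every $\rho$ and every such $\beta$, and for every $\rho$ and almost every $\beta$. An arithmetic condition is necessary. We find the exact condition on $\rho$ under Katznelson--Ornstein smoothness, and the critical Diophantine exponent for $C^{2+\alpha}$ maps with trivial product. For any finite number of breaks and every irrational $\rho$ we determine which differences of jumps force singularity. In particular, every irrational number, even one of bounded type, is the rotation number of a piecewise linear map with four breaks on distinct orbits and an absolutely continuous invariant measure.
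\end{abstract}

\section{Introduction}

Consider a homeomorphism $f$ of $S^1=\mathbb R/\Z$ which preserves orientation and has irrational rotation number $\rho=[k_1,k_2,\dots]$, with convergents $p_n/q_n$. It has a single invariant probability measure $\mu_f$. If $\log Df$ has bounded variation, Denjoy's theorem says that the distribution function of $\mu_f$ conjugates $f$ to a rotation. For smooth diffeomorphisms and typical $\rho$ this conjugacy is smooth \cite{He,KO,KT09}. Maps with breaks behave differently.

We call $f$ a \textbf{KO-homeomorphism} (after Katznelson and Ornstein) if the circle is a finite union of closed arcs on each of which $Df$ is positive and absolutely continuous. The \textbf{jump ratio} at $x$ is $\sigma_f(x)=Df_-(x)/Df_+(x)$, and $x$ is a \textbf{break point} if $\sigma_f(x)\ne1$. The notation $f\in C^{2+\alpha}(S^1\setminus\{a,b\})$, $0<\alpha\le1$, means that $f$ is $C^{2+\alpha}$ on both closed arcs bounded by $a$ and $b$. A homeomorphism $\psi$ is \textbf{singular} if $D\psi=0$ almost everywhere. We write $\mu_i=\mu_{f_i}$, and $\|x\|$ for the distance from $x$ to $\Z$.

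Dzhalilov and Khanin \cite{DK} showed that one break makes $\mu_f$ singular. Dzhalilov, Akin and Temir \cite{DAT} showed that two maps with single breaks of different sizes have a singular conjugacy. The case of two breaks was taken up in \cite{ADM}.

\begin{theo}[Akhadkulov--Dzhalilov--Mayer]\label{tADM}
Let $f_i\in C^{2+\alpha}(S^1\setminus\{a_i,b_i\})$, $i=1,2$, have break points $a_i,b_i$ and the same irrational rotation number. If $\mu_1([a_1,b_1])=\mu_2([a_2,b_2])$ and $\sigma_{f_1}(a_1)\sigma_{f_1}(b_1)\ne\sigma_{f_2}(a_2)\sigma_{f_2}(b_2)$, then the conjugacy is singular.
\end{theo}

This was extended by Dzhalilov, Mayer and Safarov \cite{DMS} for piecewise $C^{2+\alpha}$ maps and, independently, by Adouani \cite{Ad}.

\begin{theo}[\cite{DMS,Ad}]\label{tDMS}
If two KO-homeomorphisms with the same irrational rotation number have different products of jump ratios, then every conjugacy between them is singular.
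\end{theo}

For equal products, singularity has been studied mainly for $\rho$ of bounded type: by Dzhalilov and Liousse \cite{DL} for invariant measures, by Akhadkulov, Dzhalilov and Noorani \cite{ADN} for two maps with two breaks, and by Adouani and Marzougui \cite{AM} for several breaks. In the other direction, for certain $\rho$ with $\sum1/k_n<\infty$, Teplinsky \cite{Te} constructed a piecewise linear (PL) map with four breaks on distinct orbits and absolutely continuous invariant measure. For the rigidity problem, in which all breaks match, see \cite{KT13,BT,GGY}; we do not treat it here.

Our main result removes the hypothesis on the products from Theorem \ref{tADM}. Let $\N_\sigma$ be the set of odd positive integers if $\sigma<1$, of even ones if $\sigma>1$, and of all of them if $\sigma=1$. Some of the jump ratios below may equal $1$, so maps with fewer breaks are included.

\begin{theo}\label{main}
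Let $f_i$, $i=1,2$, be KO-homeomorphisms with no break points other than $a_i,b_i$. Assume
\begin{itemize}
\item[(1)] they have the same irrational rotation number $\rho$;
\item[(2)] the products $\sigma_{f_i}(a_i)\sigma_{f_i}(b_i)$ have a common value $\sigma$, but $\sigma_{f_1}(a_1)\ne\sigma_{f_2}(a_2)$;
\item[(3)] $\mu_1([a_1,b_1])=\mu_2([a_2,b_2])=\beta$, and $\beta\notin\Z\rho+\Z$, that is, $a_i$ and $b_i$ lie on different orbits.
\end{itemize}
Then the conjugacy $\psi$ with $\psi(a_1)=a_2$ is singular in each of the following cases:
\begin{itemize}
\item[(a)] $\|q_n\beta\|$ does not tend to $0$;
\item[(b)] the sequence $(k_n)_{n\in\N_\sigma}$ is bounded;
\item[(c)] $f_i\in C^{2+\alpha}(S^1\setminus\{a_i,b_i\})$, $\sigma\ne1$, and $\log k_n=o(n)$ along $\N_\sigma$;
\item[(d)] $f_i\in C^{2+\alpha}(S^1\setminus\{a_i,b_i\})$, $\sigma=1$, and $k_{n+1}=O(q_n^\delta)$ for some $\delta<\alpha$.
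\end{itemize}
\end{theo}

For every $\rho$, condition (a) holds for almost every $\beta$. The arithmetic conditions in (c) and (d) hold for almost every $\rho$. Taking for $f_2$ the rotation, we obtain singularity of the invariant measure for two breaks with trivial product under (a) or (d).

One would like Theorem \ref{main} to hold with no arithmetic condition, and without the equality in (3). Neither is possible.

\begin{theo}\label{sharp}
Let $\rho$ be irrational. In (i) and (ii) prescribe any jump ratios satisfying (2).
\begin{itemize}
\item[(i)] If $(k_n)_{n\in\N_\sigma}$ is unbounded, there are KO-homeomorphisms with these jump ratios which satisfy (1)--(3) and for which $\psi$ is absolutely continuous.
\item[(ii)] If $\sigma=1$ and $\limsup k_{n+1}/q_n^{\alpha}=\infty$, they can be taken in $C^{2+\alpha}(S^1\setminus\{a_i,b_i\})$, with both $\mu_i$ equivalent to Lebesgue measure. If $\sigma=1$ and $\rho$ is Liouville, they can moreover be taken piecewise $C^\infty$.
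\item[(iii)] If $\rho$ is not of bounded type and $t\ne0$, there are PL maps $f_1,f_2$ with rotation number $\rho$, each with two breaks on different orbits, with jump ratios $e^{\pm2t}$ and $e^{\pm t}$ respectively, which have an absolutely continuous conjugacy.
\end{itemize}
\end{theo}

So condition (b) is exact for KO-homeomorphisms, and $\alpha$ is the critical exponent in (d). We do not decide the endpoint $\delta=\alpha$, nor whether the growth condition in (c) is optimal.

Now let $\psi\circ f_1=f_2\circ\psi$, with any finite number of breaks. Define the \textbf{defect} of an orbit $O$ of $f_1$ by
\[
d(O)=\sum_{x\in O}\big(\log\sigma_{f_1}(x)-\log\sigma_{f_2}(\psi(x))\big).
\]
Theorem \ref{tDMS} says that $\psi$ is singular if the defects have nonzero sum. The next theorem contains it.

\begin{theo}\label{positions}
Let $\psi$ conjugate two KO-homeomorphisms with irrational rotation number $\rho$. Let $d_1,\dots,d_M$, $M\ge1$, be the nonzero defects, carried by the orbits of $c_1,\dots,c_M$, and put $\beta_j=\mu_1([c_M,c_j])$. If $\psi$ is not singular, then $\sum d_j=0$, and there are numbers $e_j(n)\in[-2,2]$ with
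\[
e_j(n)\equiv q_n\beta_j\pmod 1,\qquad \sum_{j<M}d_je_j(n)\to0 .
\]
Consequently, for every $\rho$ there is a set of full measure of positions $(\beta_1,\dots,\beta_{M-1})$ for which $\psi$ is singular, whatever the $d_j$.
\end{theo}

The defects which force singularity for \emph{all} positions can be described completely. Call $\Gamma\subset\{1,\dots,M\}$ \textbf{balanced} if $\sum_{j\in\Gamma}d_j=0$.

\begin{theo}\label{class}
Let $f_1$ be a KO-homeomorphism with irrational rotation number $\rho$, and let $d_1,\dots,d_M$ be nonzero reals. There exist a KO-homeomorphism $f_2$ and a conjugacy which is not singular and has exactly these nonzero defects if and only if $\sum d_j=0$ and at least one of the following holds:
\begin{itemize}
\item[(A)] for any two indices some balanced set contains exactly one of them;
\item[(B)] $\rho$ is not of bounded type.
\end{itemize}
The conjugacy and its inverse can then be taken absolutely continuous. In case (A), $f_2$ can be taken PL if $f_1$ is PL.
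\end{theo}

Condition (A) fails for $M=2,3$ and holds for $(1,1,-1,-1)$. Taking for $f_1$ the rotation gives the following.

\begin{cor}\label{four}
Every irrational number is the rotation number of a PL homeomorphism with four break points, on four distinct orbits, whose invariant measure is equivalent to Lebesgue measure.
\end{cor}

The Main Theorem of \cite{AM} asserts that, for $\rho$ of bounded type, the conjugacy is singular unless the maps are break-equivalent. Corollary \ref{four} is a counterexample to that statement. Theorem \ref{class} supplies the missing hypothesis, namely the failure of (A). A restriction on the jumps of a similar kind appears in \cite{DL}.

Comparing $f_1^{q_n}$ and $f_2^{q_n}$ near a point where $D\psi>0$ is the method of \cite{DK,ADM}, and grouping breaks into clusters comes from \cite{DMS}. The additional step here is to play the nearly fractional linear form of $f_i^{q_n}$ against the identity $\int\log Df_i\,d\mu_i=0$. Lemma \ref{arith} is of a known type (cf.\ \cite{KL}). Lemma \ref{equi} adapts the automorphic measures of \cite{DY}, and Lemma \ref{boot} is modelled on \cite{KT09}. The examples use successive conjugations in the manner of \cite{AK}. They have known counterparts for step cocycles over a rotation: see \cite{Me,CM} for coboundaries with four jumps, and \cite{GP} for balanced groups of jumps and for the smoothing of two jumps.

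\section{Preliminaries and Notations}

Let $R\theta=\theta+\rho$ on $\T=\mathbb R/\Z$ and $\delta_n=(-1)^n(q_n\rho-p_n)>0$. Recall that
\[
q_{n+1}=k_{n+1}q_n+q_{n-1},\qquad \delta_{n-1}=k_{n+1}\delta_n+\delta_{n+1},\qquad q_n\delta_{n-1}+q_{n-1}\delta_n=1,
\]
and that $\|j\rho\|\ge\delta_{n-1}$ for $0<|j|<q_n$. For a function $w$ and a measure $\nu$ on $\T$ put
\[
S_jw=\sum_{l<j}w\circ R^l,\qquad \nu_n(J)=\sum_{l<q_n}\nu(R^lJ).
\]
Let $I_n(z)$ be the arc between $z$ and $z+(-1)^n\delta_n$. The arcs $R^lI_{n-1}(z)$, $l<q_n$, and $R^lI_n(z)$, $l<q_{n-1}$, form the dynamical partition of $\T$. Hence, for a signed measure $\nu$ without atoms,
\begin{equation}\label{tower}
\nu(\T)=\nu_n(I_{n-1}(z))+\nu_{n-1}(I_n(z)).
\end{equation}

We describe both maps in the coordinate $\theta$. Choose homeomorphisms $x_i:\T\to S^1$ with $x_i\circ R=f_i\circ x_i$ and $x_2=\psi\circ x_1$. Let $l(J)$ be the length of $J\subset\T$, let $m_i(J)$ be the length of $x_i(J)$, and put $L_i=\log Df_i\circ x_i$. Functions of bounded variation are taken right continuous. Then
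\begin{equation}\label{conf}
m_i(R^jJ)=\int_Je^{S_jL_i}\,dm_i .
\end{equation}
The derivative of $L_i$ consists of finitely many atoms and of the measure $\kappa^i=H_im_i$, where $H_i=(D^2f_i/Df_i)\circ x_i\in L^1(m_i)$. Conversely, suppose a probability measure without atoms and with full support satisfies \eqref{conf} for a function of this kind. Then its distribution function conjugates $R$ to a KO-homeomorphism.

We use two classical facts \cite[Ch.~VI]{He}: the identity $\int L_i\,d\theta=0$, and the Denjoy--Koksma inequality $|S_{q_n}w-q_n\int w\,d\theta|\le\operatorname{Var}w$. They give the \textbf{Denjoy inequality} $|S_{q_n}L_i|\le V:=\max_i\operatorname{Var}L_i$.

Put $\saw(\theta)=\frac12-\{\theta\}$, and
\[
\chi_\beta(\theta)=\saw(\theta)-\saw(\theta-\beta)=1_{[0,\{\beta\})}(\theta)-\{\beta\},\qquad U_N(\theta)=\sum_{j=1}^N\saw(\theta-j\rho).
\]
Then
\begin{equation}\label{UN}
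U_N\circ R-U_N=\chi_{N\rho}.
\end{equation}

Fix $\theta_0\in\T$ and $K\ge10$. The $n$-th \textbf{window} is $W_n=[\theta_0-K\delta_{n-1},\theta_0+K\delta_{n-1}]$, and $2W_n$ is the concentric arc of twice the length. The \textbf{relative length} of $J\subset2W_n$ is $|J|_i=m_i(J)/m_i(W_n)$. Let $\ell_n$ be the largest $m_i$-measure, $i=1,2$, of an arc of length $\delta_{n-1}$. Throughout, $n$ is large, $c$ and $C$ are positive constants independent of $n$, and $\asymp$ means equality up to such constants.

\begin{lemm}\label{dist}
Let $J\subset2W_n$ be a Borel set and $0\le j\le q_n$.
\begin{itemize}
\item[(a)] On $2W_n$ we have $e^{S_jL_i}\asymp m_i(R^jW_n)/m_i(W_n)$. Hence $m_i(R^jJ)\asymp|J|_i\,m_i(R^jW_n)$ and $\sum_{l<q_n}m_i(R^lJ)\asymp|J|_i$.
\item[(b)] An arc $J$ with $l(J)\ge\delta_{n-1}$ has $|J|_i\asymp1$. Also $m_i(R^jW_n)\le C\ell_n$, and $\ell_n\le C\lambda^n$ for some $\lambda<1$.
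\item[(c)] $|\kappa^i|_n(J)\le\varpi(|J|_i)$, where $\varpi$ is increasing, is independent of $n$, and tends to $0$ at $0$. If the $H_i$ are bounded, one can take $\varpi(t)=Ct$.
\item[(d)] Every $R$-invariant set has $m_i$-measure $0$ or $1$.
\end{itemize}
\end{lemm}

\begin{proof}
The points $l\rho$, $0\le l<q_n$, are $\delta_{n-1}$-separated and leave no gap longer than $2\delta_{n-1}$. So the arcs $R^l(2W_n)$ have bounded overlap, and the arcs $R^lW_n$ cover $\T$. Thus $S_jL_i$ has uniformly bounded variation on $2W_n$, which gives (a). Part (c) follows from (a), the bounded overlap and the absolute continuity of the integral.

By the Denjoy inequality, adjacent arcs of length $\delta_{n-1}$ have $m_i$-measures within a factor $e^V$. This gives the first two claims of (b). Since $2\delta_{n+1}<\delta_{n-1}$, it also gives $(1+e^{-V})\ell_{n+2}\le\ell_n$. For (d), take $\theta_0$ to be an $m_i$-density point of the invariant set and apply (a) to the part of $W_n$ outside that set.
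\end{proof}

\begin{lemm}\label{mean}
Let $w$ be continuous and of bounded variation, with $\int w\,d\theta=0$. If the oscillation of $S_{q_n}w$ on $W_n$ tends to $0$, then $\sup_{W_n}|S_{q_n}w|\to0$.
\end{lemm}

\begin{proof}
The numbers $X_n=S_{q_n}w(\theta_0)$ are bounded. Applying \eqref{tower} to $w\,d\theta$ gives $\delta_{n-1}X_n+\delta_nX_{n-1}=o(\delta_{n-1})$. Hence $|X_n|\le(\delta_n/\delta_{n-2})|X_{n-2}|+o(1)\le\frac12|X_{n-2}|+o(1)$.
\end{proof}

\begin{lemm}\label{arith}
Let $r_n$ be $q_n\beta$ minus a nearest integer. If $\beta\notin\Z\rho+\Z$, then the integer $\tau_n=k_{n+1}r_n+r_{n-1}-r_{n+1}$ is nonzero for infinitely many $n$.
\end{lemm}

\begin{proof}
Otherwise the integers $q_n\beta-r_n$ eventually satisfy the recursion of $q_n$ and $p_n$. As $|p_nq_{n-1}-p_{n-1}q_n|=1$, they equal $Aq_n+Bp_n$ with $A,B\in\Z$. Dividing by $q_n$ gives $\beta=A+B\rho$.
\end{proof}

\section{The Distortion Tools}

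The first lemma is a form of the usual approximation of $f_i^{q_n}$ by fractional linear maps. Values at the endpoints of an arc are limits from inside.

\begin{lemm}\label{mob}
There is a sequence $\eps_n\to0$ with the following property. Let $J=[\theta,\theta']\subset W_n$ be such that no arc $x_i(R^jJ)$, $0\le j<q_n$, has a break point of $f_i$ in its interior. Then $A=S_{q_n}L_i$ satisfies
\begin{equation}\label{mob1}
A(\theta)+A(\theta')=2\log\frac{|R^{q_n}J|_i}{|J|_i}+O(\eps_n).
\end{equation}
Moreover, on $J$ the function $e^{-A/2}$ is within $O(\eps_n)$ of the affine function of $x_i$ with the same endpoint values. If $f_i\in C^{2+\alpha}(S^1\setminus\{a_i,b_i\})$, one can take $\eps_n=\ell_n^\alpha$.
\end{lemm}

\begin{proof}
Let $f=f_i$ and $H=D^2f/Df$. On an arc $[x,y]$ without interior breaks, integration by parts gives
\[
\log Df(x)+\log Df(y)-2\log\frac{f(y)-f(x)}{y-x}=\int_x^yH(u)\frac{2u-x-y}{y-x}\,du+O\Big(\Big(\int_x^y|H|\Big)^2\Big).
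\]
The kernel has mean zero and modulus at most $1$. We sum over the arcs $x_i(R^jJ)$, which have bounded overlap and length $O(\ell_n)$. Approximating $H$ in $L^1$ by continuous functions shows that the sum of the right sides tends to $0$ uniformly. In the $C^{2+\alpha}$ case each term is $O((y-x)^{1+\alpha})$, except for boundedly many arcs containing $a_i$ or $b_i$, which contribute $O(\ell_n)$. This proves \eqref{mob1}.

Regard $a=e^{-A/2}\asymp1$ as a function of $x_i$. Applied to subarcs, \eqref{mob1} says that the image of $[x,y]$ has length $(1+O(\eps_n))(y-x)/(a(x)a(y))$. For $x<y<z$, additivity of length gives
\[
(y-x)a(z)+(z-y)a(x)=(z-x)(a(y)+O(\eps_n)).\qedhere
\]
\end{proof}

\begin{lemm}\label{equi}
If $f_i\in C^{2+\alpha}(S^1\setminus\{a_i,b_i\})$ and $\kappa^i(\T)=0$, then $|\kappa^i_n(J)|+|\kappa^i_{n-1}(J)|\le o(1)|J|_i$, uniformly over arcs $J\subset W_n$.
\end{lemm}

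\begin{proof}
We omit the index $i$. For $\theta\in W_n$ put $Z_n(\theta)=\sum_{j<q_n}e^{S_jL(\theta)}\asymp1/m(W_n)$. Let $\nu_{n,\theta}$ give mass $e^{S_jL(\theta)}/Z_n(\theta)$ to $R^j\theta$, $0\le j<q_n$. Then
\[
\kappa_n(J)=\int_JZ_n(\theta)\Big(\int H\,d\nu_{n,\theta}\Big)\,dm(\theta).
\]
The masses are comparable to $m(R^jW_n)$, so any weak limit $\nu$ of such measures satisfies $\nu\le Cm$. For continuous $g$, telescoping gives $\int((g\circ R)e^L-g)\,d\nu_{n,\theta}=O(1/Z_n)\to0$. Thus $\int(g\circ R)e^L\,d\nu=\int g\,d\nu$, and by \eqref{conf} the density $d\nu/dm$ is $R$-invariant. Lemma \ref{dist}(d) gives $\nu=m$.

Since $H$ is bounded and piecewise continuous, $\int H\,d\nu_{n,\theta}\to\int H\,dm=0$ uniformly in $\theta$. This proves the claim for $\kappa_n$. The claim for $\kappa_{n-1}$ follows because $W_n\subset W_{n-1}$.
\end{proof}

\section{Proof of the singularity theorems}\label{sec4}

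We first state the lemmas needed for each theorem; they are proved in Section \ref{sec5}. Suppose that $\psi$ is not singular. Let $B\subset\T$ be a finite set containing the jump points of $L_1$ and $L_2$. Choose $\theta_0$ outside the orbits of $B$ such that $\psi$ has a finite positive derivative $\omega$ at $x_1(\theta_0)$. Then $m_2(J)=\omega m_1(J)+o(m_1(W_n))$, and so
\begin{equation}\label{aff}
|J|_2=|J|_1+o(1)\quad\text{uniformly over arcs }J\subset2W_n.
\end{equation}
Put
\[
\varphi=L_2-L_1,\qquad\kappa=\kappa^2-\kappa^1,\qquad\Sigma_n=W_n\cap\bigcup_{0\le j<q_n}R^{-j}B.
\]
The number of points of $\Sigma_n$ is bounded. The defect of an orbit is the sum of the jumps of $\varphi$ along it.

\begin{lemm}\label{long}
There is a sequence $\eta_n\to0$ with the following property. Call a component $J$ of $W_n\setminus\Sigma_n$ \textbf{long} if $|J|_1\ge\eta_n$. Then $S_{q_n}\varphi$ and $S_{q_{n-1}}\varphi$ tend to $0$ uniformly on the long components. Moreover $\kappa_n(J)\to0$ uniformly over all arcs $J\subset W_n$.
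\end{lemm}

Remove the long components from $W_n$, and call the components of what remains \textbf{clusters}. A cluster has relative lengths $o(1)$, hence length less than $\delta_{n-1}$ by Lemma \ref{dist}(b). It is \textbf{inner} if it contains no endpoint of $W_n$.

\medskip\noindent\textbf{Proof of Theorem \ref{positions}.}
Normalize $x_1(0)=c_M$, so that $x_1(\beta_j)=c_j$, and include the $\beta_j$ in $B$. By \eqref{tower} and Lemma \ref{long}, $\kappa(\T)=0$. The jumps of $\varphi$ add up to $-\kappa(\T)$, so $\sum d_j=0$.

By \eqref{UN} a jump can be moved along its orbit by adding a coboundary. Hence
\[
\varphi=\bar\varphi+w+g\circ R-g,\qquad\bar\varphi(\theta)=\sum_{j\le M}d_j\saw(\theta-\beta_j)=-\sum_{j<M}d_j\chi_{\beta_j}(\theta).
\]
Here $g$ is continuous at $\theta_0$, and $w$ is continuous with mean zero and derivative $\kappa$. Lemmas \ref{long} and \ref{mean} give
\begin{equation}\label{small}
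\sup_{W_n}|S_{q_n}w|\to0,\qquad S_{q_n}\bar\varphi,\ S_{q_{n-1}}\bar\varphi\to0\ \text{ uniformly on long components}.
\end{equation}
Let $e_j(n)$ be the value of $-S_{q_n}\chi_{\beta_j}$ at a point of a long component, the same point for all $j$. Then $e_j(n)\equiv q_n\beta_j$, and $|e_j(n)|\le2$ by Denjoy--Koksma. By \eqref{small}, $\sum d_je_j(n)\to0$.

So all limit points of $(q_n\beta_j)_{j<M}$ in $\T^{M-1}$ lie in the image of a compact piece of a hyperplane. By Weyl's theorem on multiples by distinct integers, this sequence is equidistributed for almost every $(\beta_j)$. The last assertion follows.\qed

\medskip
The step function $S_{q_n}\bar\varphi$ jumps by $d_j$ at the points $\beta_j-l\rho$, $0\le l<q_n$. For each $j$, a cluster contains at most one of these points. By \eqref{small} the total jump across an inner cluster is $o(1)$, and it takes finitely many values. Therefore, for large $n$,
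\begin{equation}\label{bal}
\text{the indices $j$ represented in an inner cluster form a balanced set.}
\end{equation}

\noindent\textbf{Proof of necessity in Theorem \ref{class}.}
We know that $\sum d_j=0$. Suppose that $\rho$ is of bounded type and that no balanced set contains exactly one of the indices $1,2$, say. Some point $\beta_1-l\rho$, $0\le l<q_n$, lies within $\delta_{n-1}$ of $\theta_0$. By \eqref{bal} its cluster contains a point $\beta_2-l'\rho$, $0\le l'<q_n$.

This cluster has length $o(\delta_{n-1})$. Indeed, for fixed $p$, a bounded number of consecutive $R^{q_{n+p}}$-translates of any arc of length $\delta_{n+p}$ in $W_n$ cover $W_n$. By the Denjoy inequality such an arc has relative length at least $c(p)>0$.

Thus $\|\beta_1-\beta_2-j_n\rho\|=o(\delta_{n-1})$ with $|j_n|<q_n$. For large $n$ we get $\|(j_{n+1}-j_n)\rho\|<\delta_{n+2}$ and $|j_{n+1}-j_n|<q_{n+3}$, so $j_{n+1}=j_n$. Hence $\beta_1$ and $\beta_2$ lie on one orbit, a contradiction.\qed

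\medskip
Now assume (1)--(3) of Theorem \ref{main}, still with $\psi$ not singular. Take $x_1(0)=a_1$ and $B=\{0,\beta\}$, and put
\[
s=-\log\sigma,\qquad t_i=-\log\sigma_{f_i}(a_i),\qquad d=t_2-t_1\ne0,\qquad\chi=\chi_\beta .
\]
Then $\varphi=d\chi+w$ and $\kappa^i(\T)=-s$. Since $S_{q_n}\chi\in\Z-r_n$, \eqref{small} gives
\begin{equation}\label{rn}
r_n\to0,\qquad S_{q_n}\chi=-r_n\ \text{ and }\ S_{q_{n-1}}\chi=-r_{n-1}\ \text{ on long components}.
\end{equation}
By Lemma \ref{arith} the set $\cN=\{n:\tau_n\ne0\}$ is infinite. From $r_n\to0$ we obtain
\begin{equation}\label{big}
k_{n+1}|r_n|\ge\tfrac12\ \text{ for large }n\in\cN,\qquad k_{n+1}\to\infty\ \text{ along }\cN .
\end{equation}

\begin{lemm}\label{nz}
Let $s\ne0$. Then $(-1)^ns>0$ for all large $n\in\cN$. In the $C^{2+\alpha}$ case, $r_n=O(\ell_n^\alpha)$ along $\cN$.
\end{lemm}

\begin{lemm}\label{zero}
Let $s=0$, in the $C^{2+\alpha}$ case. Then $r_n=O(\ell_n^\alpha)$ along $\cN$, and for all $n$
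\begin{equation}\label{rec}
\ell_{n+1}\le C\ell_n\big(\delta_n/\delta_{n-1}+\ell_n^\alpha\big).
\end{equation}
\end{lemm}

\begin{lemm}\label{boot}
In case (d) of Theorem \ref{main}, $k_{n+1}\ell_n^\alpha\to0$.
\end{lemm}

\noindent\textbf{Proof of Theorem \ref{main}.}
Suppose that $\psi$ is not singular. Case (a) contradicts \eqref{rn}. By Lemma \ref{nz} (or trivially, if $\sigma=1$) we have $n+1\in\N_\sigma$ for large $n\in\cN$. So case (b) contradicts \eqref{big}.

In cases (c) and (d), Lemmas \ref{nz} and \ref{zero} together with \eqref{big} give $k_{n+1}\ell_n^\alpha\ge c$ along $\cN$. In case (c) this is impossible because $\ell_n\le C\lambda^n$. In case (d) it contradicts Lemma \ref{boot}.\qed

\section{Proofs of Lemmas \ref{long}--\ref{boot}}\label{sec5}

\begin{proof}[Proof of Lemma \ref{long}]
Fix $\eta>0$. Let $J\subset W_n\setminus\Sigma_n$ be an arc with $|J|_1=\eta$, and let $q\in\{q_n,q_{n-1}\}$. Then $R^qJ\subset2W_n$ and $|R^qJ|_1\asymp\eta$. By \eqref{conf} and Lemma \ref{dist}(c),
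\[
\Big|S_qL_i-\log\frac{|R^qJ|_i}{|J|_i}\Big|\le\varpi(|J|_i)\quad\text{on }J.
\]
By \eqref{aff} the logarithms for $i=1,2$ differ by $o(1)$. So $|S_q\varphi|\le2\varpi(2\eta)+o(1)$ on $J$, uniformly in $J$. Letting $\eta=\eta_n$ tend to $0$ slowly enough proves the first claim.

The set $\Sigma_n$ cuts any arc of $W_n$ into boundedly many pieces. On a piece of a long component, $\kappa_n$ is an increment of $S_{q_n}\varphi$, hence $o(1)$. On the other pieces it is $o(1)$ by Lemma \ref{dist}(c) and \eqref{aff}.
\end{proof}

The next two proofs share some notation. We let $n\to\infty$ along a sequence on which $k:=k_{n+1}\to\infty$. We write the argument for even $n$, when $R^{q_n}$ and $R^{q_{n-1}}$ are the translations by $\delta_n$ and $-\delta_{n-1}$. For odd $n$ it is the mirror image, in which $s$ and $t_i$ change sign.

Put $A_i=S_{q_n}L_i$ and $v_i(\theta)=|[\theta,\theta+\delta_n]|_i$. Then
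\begin{equation}\label{dv}
v_i(\theta')-v_i(\theta)=\frac1{m_i(W_n)}\int_\theta^{\theta'}(e^{A_i}-1)\,dm_i .
\end{equation}
By the Denjoy inequality, $v_i$ changes by a bounded factor when $\theta$ is moved by $\pm\delta_{n-1}$, or by at most $\delta_n$.

Let $\cC=[z_1,z_2]$ be a cluster within $3\delta_{n-1}$ of $\theta_0$. By \eqref{bal}, one of its endpoints is a preimage of $0$ and the other a preimage of $\beta$. Inside $\cC$ we therefore have $S_{q_n}\chi=-r_n\pm1$. Put
\[
z_3=z_1+\delta_{n-1},\qquad I=[z_1,z_3],\qquad J=[z_2,z_3].
\]
The preimages in $\Sigma_n$ of one point are $\delta_{n-1}$-separated. So the interior of $J$ lies in a long component, and $|J|_i\asymp1$.

We apply \eqref{tower} at $z_3$, where $I_{n-1}(z_3)=I$. For the measure $\chi\,d\theta$ it gives $l(\cC)\le|r_n|\delta_{n-1}+2\delta_n$. For $\kappa^i$ it gives the second relation in
\begin{equation}\label{comm}
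l(\cC)=o(k\delta_n),\qquad A_i(z_3)-A_i(z_2)=-s-\kappa^i_n(\cC)-\kappa^i_{n-1}([z_3,z_3+\delta_n]).
\end{equation}

\begin{proof}[Proof of Lemma \ref{nz}]
Let $n\in\cN$.

\emph{Step 1: choice of the cluster.} Take a component $U$ of $W_{n+1}\setminus\Sigma_{n+1}$ with $m_1(U)\ge c\,m_1(W_{n+1})$. It is long, so for $\theta\in U$
\[
-r_{n+1}=S_{q_{n+1}}\chi(\theta)=\sum_{j<k}S_{q_n}\chi(\theta+j\delta_n)+S_{q_{n-1}}\chi(\theta+k\delta_n).
\]
Every term is constant on $U$. If all the arcs $U+j\delta_n$, $0\le j\le k$, met long components of $W_n$, then \eqref{rn} would give $\tau_n=0$. So one of them lies in a cluster, which we take as $\cC$.

By Lemma \ref{dist}(a) at level $n+1$, on that arc $v_1\le C|U+j\delta_n|_1=o(1)$. By \eqref{dv} and \eqref{aff}, both $v_i$ are $o(1)$ on $\cC$, and hence also at $z_3$. Thus
\[
\gamma:=\max_i\big(|\cC|_i+v_i(z_2)+v_i(z_3)\big)\to0.
\]

\emph{Step 2: the sign of $s$.} We have $|R^{q_n}J|_i=|J|_i+v_i(z_3)-v_i(z_2)$. So \eqref{mob1} and \eqref{comm} give
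\begin{equation}\label{ends}
A_i(z_2)=\frac s2+O(\gamma+\varpi(\gamma)+\eps_n),\qquad A_i(z_3)=-\frac s2+O(\gamma+\varpi(\gamma)+\eps_n).
\end{equation}
Let $\xi\in[0,1]$ be the normalized coordinate $x_i$ on $J$. Lemma \ref{mob} and \eqref{dv} yield
\[
e^{-A_i/2}=(1-\xi)e^{-s/4}+\xi e^{s/4}+o(1),\qquad
v_i=|J|_i\,\frac{(e^{s/2}-1)\,\xi(1-\xi)}{1+(e^{s/2}-1)\xi}+o(1).
\]
Since $v_i>0$, we must have $s>0$. This is the first assertion. From now on the maps are $C^{2+\alpha}$, so $\varpi(t)=Ct$ and $\eps_n=\ell_n^\alpha$.

\emph{Step 3: $\gamma=o(1/k)$.} For some fixed $\xi_0>0$ we have $A_i\ge s/4$ where $\xi\le\xi_0$, and $A_i\le-s/4$ where $\xi\ge1-\xi_0$. In between, $v_i\ge c$. With \eqref{dv} this gives
\begin{equation}\label{lower}
v_i\ge c\min(\xi,1-\xi)\quad\text{on }J.
\end{equation}
The middle part of $J$ has length $O(\delta_n)$, so one of the two end parts has length at least $k\delta_n/3$. In that part each step of size $\delta_n$ towards the endpoint divides $v_i$ by at least $e^{s/4}$. Hence $\min(v_i(z_2),v_i(z_3))\le Ce^{-ck}$.

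Now $v_i(z_1)\asymp v_i(z_3)$ and $l(\cC)=o(k\delta_n)$. So $v_i\le e^{-ck+o(k)}$ on $\cC$ and at $z_3$, and $|\cC|_i\le ke^{-ck+o(k)}$. Thus $\gamma=o(1/k)$.

\emph{Step 4: the mean value.} Put $\Phi=S_{q_n}w-d\,r_n$. This function is continuous, is $o(1)$ on $I$, and equals $A_2-A_1$ on $J$. Its increment over an arc is at most $C$ times the sum of the two relative lengths of the arc. By \eqref{ends}, $\Phi=O(\eps_n)+o(1/k)$ at $z_2$ and $z_3$, and hence on $\cC$. By \eqref{lower} and \eqref{aff},
\[
|\Phi|\le C(v_1+v_2)+O(\eps_n)+o(1/k)\quad\text{on }J.
\]
Fix a small $\eta>0$ and consider the two end arcs of $J$ with $|\cdot|_1=\eta$. Fubini's theorem gives $\int_a^bv_i\,d\theta\le\delta_n|[a,b+\delta_n]|_i$. So on each end arc the integral of $v_1+v_2$ is at most $(C\eta+o(1))\delta_n$. The rest of $J$ has length $O(\delta_n/\eta)$ by \eqref{lower}, and there $\Phi=o(1)$. As $\eta$ is arbitrary,
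\[
\int_I\Phi\,d\theta=o(\delta_n)+O(\eps_n\delta_{n-1}).
\]
On the other hand, \eqref{tower} and \eqref{small} give
\[
\int_IS_{q_n}w\,d\theta=-\int_{z_3}^{z_3+\delta_n}S_{q_{n-1}}w\,d\theta=o(\delta_n).
\]
Therefore $d\,r_n=o(1/k)+O(\eps_n)$. By \eqref{big}, $r_n=O(\eps_n)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{zero}]
Here $L_i=t_i\chi+w_i$, where $w_i$ is continuous with mean zero and derivative $\kappa^i$. By Lemmas \ref{equi} and \ref{mean},
\begin{equation}\label{wi}
\sup_{W_n}|S_{q_n}w_i|\to0
\end{equation}
along all integers $n$. Now take any sequence with $k\to\infty$ and any cluster $\cC$ as above, and put $\bar v_i=\max_Iv_i$.

Suppose first that $t_i\ne0$. On $\cC$ we have $A_i=\pm t_i+o(1)$. By \eqref{dv}, $v_i$ is monotone there and $|\cC|_i\le C\bar v_i$. Since $v_i(z_1)\asymp v_i(z_3)$, also $\bar v_i\le C\max_Jv_i$. By \eqref{comm} and Lemma \ref{equi}, $A_i(z_3)-A_i(z_2)=o(\bar v_i)$. Lemma \ref{mob} on $J$ and Lemma \ref{equi} on $\cC$ now show that $S_{q_n}w_i$ has oscillation $o(\bar v_i)+O(\eps_n)$ on $I$.

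If $t_i=0$, then $f_i$ has no breaks. The same conclusion follows with $I$ in place of $J$ and the point $z_1$ in place of $\cC$. We make this replacement in the next paragraph as well.

By \eqref{tower} and \eqref{wi}, the mean of $S_{q_n}w_i$ over $I$ is $o(1/k)$. Hence $A_i=-t_ir_n+o(\bar v_i+1/k)+O(\eps_n)$ on $J$. The arc $J$ contains at least $k/2$ disjoint arcs of length $\delta_n$, so $\min_Jv_i=O(1/k)$. Then \eqref{dv} gives $\bar v_i\le C(1/k+|r_n|+\eps_n)+o(\bar v_i)$. Consequently
\begin{equation}\label{Ai}
\bar v_i=O(1/k+|r_n|+\eps_n),\qquad A_i=-t_ir_n+o(1/k+|r_n|)+O(\eps_n)\ \text{ on }J.
\end{equation}

Suppose that $\eps_n=o(|r_n|)$ along a subsequence of $\cN$. By \eqref{big} and \eqref{Ai}, $A_i=-(t_i+o(1))r_n$ on $J$. One of the $t_i$ is nonzero, say $t_1$. Put $P=\lfloor1/(10|r_n|)\rfloor$. Then $P\le k/5$, $P|r_n|\to1/10$ and $l(J)\ge4P\delta_n$. Whenever an arc $U$ and its translate $U+P\delta_n$ lie in $J$,
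\begin{equation}\label{blocks}
|U+P\delta_n|_i=|U|_i\exp(-t_ir_nP+o(1)).
\end{equation}
Cut $J$ into arcs of length $P\delta_n$ and a shorter remainder, starting from the left if $t_1r_n>0$ and from the right otherwise. By \eqref{blocks} their relative lengths $|\cdot|_1$ decrease geometrically, so the first two are at least $c$. For these two arcs, \eqref{aff} and \eqref{blocks} give $d\,r_nP\to0$, which is false. Thus $r_n=O(\eps_n)$ along $\cN$.

For $n\notin\cN$ we have $k|r_n|\le|r_{n-1}|+|r_{n+1}|\le1$. So in all cases \eqref{Ai} gives $v_i=O(1/k+\eps_n)$ on $I$, and then on $W_n$. This bound holds along every sequence with $k\to\infty$ and is trivial for bounded $k$, so it holds for all $n$. Every arc of length $\delta_n$ in $\T$ is $R^jU$ with $U\subset W_n$ and $j<q_n$. Lemma \ref{dist}(a),(b) now gives \eqref{rec}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{boot}]
We must avoid losing the constant in \eqref{rec} at every step. We claim that there is $C_0$ such that, for each $Q>1$ and all sufficiently large $n$,
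\begin{equation}\label{run}
\ell_p\le C_0\,\ell_n\,\delta_{p-1}/\delta_{n-1}\qquad\text{if }p\ge n\text{ and }\delta_{n-1}/\delta_{p-1}\le Q .
\end{equation}
Apply \eqref{rn} and \eqref{wi} to the $p$-th window with $K=20Q$. There $S_{q_{p-1}}L_i$ is bounded, and it is $o(1)$ outside a set of relative length $o(1)$. So translation by $\delta_{p-1}$ changes the measure of an arc of length $\delta_{p-1}$ by a factor $1+o(1)$.

This window contains the $n$-th window $W_n$ formed with $K=10$. Comparing an arc $U\subset W_n$ of length $\delta_{p-1}$ with its disjoint translates in $W_n$, we get $m_i(U)\le m_i(W_n)\delta_{p-1}/\delta_{n-1}$. Lemma \ref{dist} with $K=10$ gives \eqref{run}.

We may assume $\delta>0$. Put $\Lambda_n=-\log\ell_n$, $D_n=-\log\delta_{n-1}$ and $y_n=\Lambda_n/D_n$. Then $\Lambda_n$ increases to infinity, $y_n\le1$, and $D_{n+1}-D_n\le\delta D_n+C$. Let $n^+$ be the first index with $\Delta:=D_{n^+}-D_n>\log Q$, so that $\Delta\le\delta D_n+C(Q)$. Using \eqref{run} up to $n^+-1$ and then \eqref{rec}, we obtain
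\[
\Lambda_{n^+}-\Lambda_n\ge\min(\Delta,\alpha\Lambda_n)-C_1,
\]
with $C_1$ independent of $Q$. Fix $\gamma\in(\delta/\alpha,1)$ and $\vartheta\in(1,\alpha/\delta)$, and choose $Q$ with $C_1\le(1-\gamma)\log Q$. For large $n$ the right side is at least $\Delta\min(\gamma,\vartheta y_n)$. Hence
\[
y_{n^+}\ge(1-u)y_n+u\min(\gamma,\vartheta y_n),\qquad u=\Delta/D_{n^+}.
\]
Along the chain $n,n^+,n^{++},\dots$ the quantity $\min(y,\gamma)$ is therefore nondecreasing. Its limit is $\gamma$, because $D_n\to\infty$ forces $\sum u=\infty$. For $n\le j<n^+$ we have $\Lambda_j\ge\Lambda_n$ and $D_j\le D_n+\log Q$. Thus $\liminf y_n\ge\gamma$ along all integers. Since $q_n\le e^{D_n}$,
\[
k_{n+1}\ell_n^\alpha\le C\exp\big((\delta-\alpha\gamma+o(1))D_n\big)\to0.\qedhere
\]
\end{proof}

\section{Absolutely continuous conjugations}

\noindent\textbf{Proof of sufficiency in Theorem \ref{class}.}
Write $m=m_1$. We construct a sequence of stages. Each consists of integers $N_1,\dots,N_M\ge0$, a bounded function $u$, and a continuous function $w$ of bounded variation with $Dw\ll m$, such that
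\begin{equation}\label{stage}
u\circ R-u=\sum_jd_j\saw(\theta-N_j\rho)+w .
\end{equation}
Initially all these data vanish. We pass from one stage to the next by one of two moves.

\emph{First move.} Let $\Gamma$ be balanced and $g=\sum_{j\in\Gamma}d_jU_{N_j}$. By \eqref{UN}, $g\circ R-g=-\sum_{j\in\Gamma}d_j\saw(\theta-N_j\rho)$. For $N>0$, add $g(\theta)-g(\theta-N\rho)$ to $u$, and add $N$ to each $N_j$ with $j\in\Gamma$. This preserves \eqref{stage} with the same $w$. The change in $u$ is bounded independently of $N$. It tends to $0$ in $m$-measure as $\|N\rho\|\to0$, because $g$ has finitely many discontinuities.

\emph{Second move.} Fix $j$ and a large integer $Q$, and let $k_{n+1}>2(Q+1)$. Put $z=N_j\rho$, and let $E$ be the arc of radius $(Q+1)\delta_n$ about $z$. Let $\nu^0$ be the normalized restriction of $m$ to $[z,z+\delta_n]$, and let $\nu^l\ll m$ be its image under $R^{lq_n}$. Let $g$ vanish outside $E$ and have as derivative the unit mass at $z$ minus $Q^{-1}\sum_{l<Q}\nu^l$. Then $|g|\le1$.

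Add $-d_j\sum_{l=1}^{q_n}g(\theta-l\rho)$ to $u$. The coboundary of this function is $d_j(g(\theta-q_n\rho)-g(\theta))$. It has mean zero, a jump $d_j$ at $z+q_n\rho$ and a jump $-d_j$ at $z$. The continuous part of its derivative is $d_j(\nu^0-\nu^Q)/Q$. So \eqref{stage} holds with $N_j+q_n$ in place of $N_j$, and $w$ changes by a function of mean zero and variation at most $2|d_j|/Q$. The change in $u$ is at most $|d_j|$ and is supported on the disjoint union $\mathcal T=\bigcup_{l=1}^{q_n}R^lE$.

In case (B) we can make $m(\mathcal T)$ as small as we wish. Fix $Q$ and a small $\eta>0$, and take $n$ with $\delta_{n-1}<\eta$ and $k_{n+1}$ large. By Fubini's theorem, the mean of $m(\mathcal T+\tau)$ over $|\tau|<\eta$ is $O(Q/k_{n+1})$. This function of $\tau$ is continuous, so it is $O(Q/k_{n+1})$ at some $\tau=N\rho$ with $\|N\rho\|<\eta$. We precede the second move by the first move with this $N$ and $\Gamma=\{1,\dots,M\}$.

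Thus, in case (A) by first moves alone and in case (B) by both, any chosen difference $|N_j-N_{j'}|$ can be made arbitrarily large while the following changes are arbitrarily small: that of $u$ in $m$-measure, of $e^u$ in $L^1(m)$, of $w$ in variation, and of the points $N_j\rho$. Treat every pair $j\ne j'$ infinitely often, with summable changes. Once a move at step $l$ has given $|N_j-N_{j'}|>l$, make all later moves so small that $(N_j-N_{j'})\rho$ stays a fixed distance away from the points $r\rho$, $|r|\le l$.

In the limit we obtain points $\beta_j$ on distinct orbits, a continuous $w$ with $Dw\ll m$, and an $m$-almost everywhere finite $u$ with $e^u\in L^1(m)$, such that
\[
u\circ R-u=\varphi:=\sum_jd_j\saw(\theta-\beta_j)+w\qquad m\text{-almost everywhere}.
\]
The probability measure $m_2$ proportional to $e^um$ is equivalent to $m$, and it satisfies \eqref{conf} with $L_2=L_1+\varphi$. It defines the required map $f_2$. In case (A) we have $w=0$, so $\varphi$ is a step function and $f_2$ is PL if $f_1$ is.\qed

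\medskip\noindent\textbf{Proof of Theorem \ref{sharp}(i).}
If $\sigma=1$, let $f_0$ be the rotation. Otherwise let $f_0$ have rotation number $\rho$ and a single break, of jump ratio $\sigma$, at $\theta=0$. Away from the break take it smooth, and concave if $\sigma<1$, convex if $\sigma>1$. Any rotation number can be reached by composing such a map with a rotation. Let $m$ be the measure attached to $f_0$.

We use only the second move, with $(d_1,d_2)=(1,-1)$, $N_1=0$ and $j=2$. We check that, for fixed $Q$ and $N_2$, $m(\mathcal T)\to0$ when $n+1\in\N_\sigma$ and $k_{n+1}\to\infty$. This is clear for the rotation.

Let $\sigma<1$, so that $n$ is even; the other case is symmetric. Use the window centred at $0$. On $[0,\delta_{n-1}]$ the map $f_0^{q_n}$ has no interior break and is concave. So its relative displacement $v$ is smallest at an endpoint, and this minimum is $O(1/k_{n+1})$. The two endpoint values are comparable. Hence the arc of radius $(Q+1)\delta_n$ about $0$ has relative length tending to $0$. By Lemma \ref{dist}(a) the union of its first $q_n$ iterates has measure tending to $0$, and $\mathcal T$ is the image of that union under $R^{N_2+1}$.

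As before we obtain $\beta\notin\Z\rho+\Z$ and $u\circ R-u=\chi_\beta+w$. We can require $e^{tu}\in L^1(m)$ for two prescribed values of $t$. The normalized measure $e^{tu}m$ defines a map whose logarithmic derivative jumps by $-\log\sigma+t$ at $0$ and by $-t$ at $\beta$. The two maps so obtained are as required.\qed

\medskip
The remaining two proofs rest on one observation. Let $q=q_n$, $k_{n+1}\to\infty$ and $0\le N=O(q)$. For $j\le N+q$ the point $j\rho$ is within $O(\delta_n)=o(1/q)$ of $jp_n/q$. Also $\sum_{j<q}\saw(\theta-j/q)=\saw(q\theta)$. With the Denjoy--Koksma inequality this gives
\begin{equation}\label{saw}
|U_{N+q}-U_N|\le2,\qquad U_{N+q}(\theta)-U_N(\theta)-\saw(q\theta)\to0\ \text{ in Lebesgue measure}.
\end{equation}
Let $h_{N,t}$ be the distribution function of the probability measure proportional to $e^{tU_N}d\theta$. By \eqref{UN}, the map $P_{N,t}=h_{N,t}Rh_{N,t}^{-1}$ is PL with logarithmic derivative $t\chi_{N\rho}\circ h_{N,t}^{-1}$. The function $e^{t\saw(q\theta)}$ converges weakly to a constant. So, for fixed $N$, \eqref{saw} shows that $h_{N+q,t}\to h_{N,t}$ uniformly.

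\medskip\noindent\textbf{Proof of Theorem \ref{sharp}(ii).}
Fix $t$ and omit it from the notation. Consider maps $f=\Psi P_N\Psi^{-1}$, where $N\ge1$ and $\Psi$ is a $C^\infty$ diffeomorphism fixing $0$. Such a map is conjugate to $R$ by $X=\Psi h_N$. Its jump ratios are $e^{-t}$ at $X(0)$ and $e^{t}$ at $X(N\rho)$. Let $\|f\|$ be the larger of the $C^{1+\alpha}$ norms of $\log Df$ on the two arcs between these points.

Let $n\to\infty$ with $k_{n+1}/q_n^\alpha\to\infty$. We claim that for any $\eta>0$ and all large such $n$ there is $\Psi'$ for which the maps $f',X'$ built from $\Psi'$ and $N'=N+q_n$ satisfy
\begin{equation}\label{step}
\|DX'-DX\|_{L^1}<\eta,\qquad\|f'\|<\|f\|+\eta .
\end{equation}

Write $q=q_n$ and $h'=h_{N'}$, and put $F(y)=\int_0^ye^{t\saw}\big/\int_0^1e^{t\saw}$. Choose a $C^\infty$ circle diffeomorphism $\zeta$, equal to the identity near $0$, with $D(F\circ\zeta)$ very close to $1$ in $L^1$. Using its lift, put $Z(\theta)=\zeta(q\theta)/q$. For large $n$, $Z$ is the identity near all the points $j\rho$, $0\le j\le N'$, which include the singularities of $h'$. So $\Psi'=\Psi h'Zh'^{-1}$ is a $C^\infty$ diffeomorphism, and $X'=\Psi h'Z$. By \eqref{saw},
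\[
D(h'Z)(\theta)=Dh_N(\theta)\,D(F\circ\zeta)(q\theta)+o(1)\quad\text{in }L^1.
\]
This gives the first inequality in \eqref{step}.

Next,
\[
f'=\Psi\circ P_{N'}\circ\widetilde Y\circ\Psi^{-1},\qquad\widetilde Y=h'Yh'^{-1},\qquad Y=R^{-1}ZRZ^{-1}.
\]
In the variable $y=q\theta$, the map $Y$ is $y\mapsto\zeta(\zeta^{-1}(y)\pm\delta_n)\mp\delta_n$. It is the identity on a fixed neighbourhood of $\Z$ and is $O(\delta_n)$-close to the identity in every $C^j$ norm. On each arc where $Y$ is not the identity, $Dh'\asymp1$ and $\log Dh'$ is affine with slope $O(q)$. Hence
\[
D^j(\widetilde Y-\mathrm{id})=O(q^{j-1}\delta_n)\quad\text{for every }j.
\]
By interpolation, $\widetilde Y-\mathrm{id}$ has $C^{2+\alpha}$ norm $O(q^{1+\alpha}\delta_n)=O(q^\alpha/k_{n+1})\to0$. Also $\widetilde Y$ is the identity near the break points of $P_{N'}$. The break points and the two affine branches of $P_{N'}$ converge to those of $P_N$. This proves the second inequality in \eqref{step}.

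Iterate with summable $\eta$, using the same integers $n$ for both values $t=-\log\sigma_{f_i}(a_i)$. As in the proof of Theorem \ref{class}, take them so sparse that $N\rho\to\beta\notin\Z\rho+\Z$. The densities $DX$ converge in $L^1$ to some $\varrho$ with $\varrho\circ R\asymp\varrho$. So $\varrho>0$ almost everywhere, and the limit $X_\infty$ is a homeomorphism which is absolutely continuous together with its inverse.

The maps $f$ converge uniformly to $X_\infty RX_\infty^{-1}$, and the norms $\|f\|$ stay bounded. By the Arzel\`a--Ascoli theorem the limit is $C^{2+\alpha}$ on the two closed arcs bounded by $X_\infty(0)$ and $X_\infty(\beta)$, and it has the prescribed jump ratios. If $\rho$ is Liouville, choose $n$ so that $q_n^j\delta_n\to0$ for all $j$, and at step $l$ control the $C^j$ norms for $j\le l$.\qed

\medskip\noindent\textbf{Proof of Theorem \ref{sharp}(iii).}
We choose $N_0=0$ and $N_{l+1}=N_l+q_{n_l}$, with $n_l$ and $k_{n_l+1}$ large. Let $\nu^l$ be the measure with distribution function $h_{N_l,2t}$, and put $G_l=\exp(tU_{2N_l}-2tU_{N_l})$, a step function.

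As $n_l$ and $k_{n_l+1}$ grow, \eqref{saw} shows that $G_{l+1}-G_l\to0$ boundedly in measure. Meanwhile $\nu^{l+1}$ has bounded density and tends weakly to $\nu^l$. By induction we can therefore ensure
\[
\int|G_{j+1}-G_j|\,d\nu^l<2^{-j-2}\qquad\text{for all }j<l.
\]
We can also ensure that $h_{N_l,2t}$ converges uniformly to a homeomorphism, and that $N_l\rho\to\beta$ with $2\beta\notin\Z\rho+\Z$.

The limit measure $m_1$ satisfies \eqref{conf} with $L_1=2t\chi_\beta$. The functions $G_l$ converge in $L^1(m_1)$ to some $G$ with $\int G\,dm_1\ge1/2$. By \eqref{UN}, $G\circ R=G\exp(t\chi_{2\beta}-2t\chi_\beta)$, and $G>0$ almost everywhere by Lemma \ref{dist}(d). So the probability measure $m_2$ proportional to $Gm_1$ is equivalent to $m_1$, and it satisfies \eqref{conf} with $L_2=t\chi_{2\beta}$. These two measures define the required PL maps.\qed

\end{document}
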